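\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\top}}

\title{An over-parametrized Monte Carlo method that reaches the Belief Propagation threshold for the planted clique model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations have suggested that a mismatched Monte Carlo (MC) algorithm can find a planted clique of size $K$ in a graph of $N$ nodes down to the Belief Propagation threshold $K=\sqrt{N/e}$. The best rigorous guarantee for such an algorithm needs $K\ge C\sqrt N$, with an unspecified large constant, and a start from the whole graph. We prove that the threshold is reached if the model is over-parametrized by letting each node hold many particles. For every $\kappa>1/\sqrt e$ we construct a Gibbs measure whose heat-bath dynamics, run at fixed temperature from the empty configuration, identifies a clique of size $\kappa\sqrt N$ exactly in $\log^3N$ sweeps. This is nearly linear time in the size of the input. The Metropolis dynamics that adds or removes one particle at a time succeeds in polynomial time.
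\end{abstract}

A local algorithm for an inference problem does not have to use the model that generated the data. One may change the temperature or enlarge the configuration space, and a well chosen mismatch can remove the barriers that trap the dynamics. A basic question is whether this is enough to make a Monte Carlo (MC) algorithm as powerful as Belief Propagation (BP).

We study the question for the planted clique problem \cite{Jerrum}. In a random graph of $N$ nodes and edge probability $1/2$, all the edges inside a hidden set of $K$ nodes are added, and the task is to find this set. Spectral methods work for $K$ of order $\sqrt N$ \cite{AKS}, and BP works in nearly linear time for $K\ge(1+\eps)\sqrt{N/e}$ \cite{DM}. Smaller constants can be reached in a larger polynomial time, by guessing a few nodes of the clique or by counting subgraphs \cite{AKS,KM}. The constant $1/\sqrt e$ is the best published one for nearly linear time; see the review in ref.~\cite{KM}.

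Much less is known for MC algorithms. Gamarnik and Zadik \cite{GZ} proposed to help them by overestimating the size of the clique. Angelini, Fachin and de Feo \cite{AFF} studied a Metropolis algorithm on cliques, called BayesMC. Their simulations indicated that, at a suitably raised temperature, it reaches $\sqrt{N/e}$ in polynomial time. Chen, Mossel and Zadik \cite{CMZ} then proved that, for $K=N^\alpha$ with any $\alpha<1$, algorithms of this class have starting points from which they need super-polynomial time. For a range of temperatures the empty clique is one of them. The best positive result is due to Gheissari, Jagannath and Xu \cite{GJX}, who replace the clique constraint by a penalty. Their gradient descent and its low temperature version succeed from the full set of nodes when $K\ge C\sqrt N$, for a large unspecified $C$. The descent fails from the empty set. In other planted problems, replicated annealing has been observed to approach the BP threshold \cite{ART}, and there are rigorous guarantees for Glauber dynamics in spiked matrix and tensor models \cite{LMRRW,RW,DS}.

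In this work we prove that a reversible single-site MC algorithm reaches $\sqrt{N/e}$. It starts from the empty configuration, keeps its temperature fixed, and needs no rounding procedure beyond reading which nodes are more than half full. Thus the conclusion suggested in ref.~\cite{AFF} holds for a more strongly over-parametrized model than the one studied there. Compared with ref.~\cite{GJX}, the constant is lowered to that of BP and the start from the full graph is no longer needed.

\section{The model and Monte Carlo algorithms}

Let $\cC$ be the planted clique, chosen uniformly among the sets of size $K$, and let $A$ be the adjacency matrix. We put $W_{ij}=2A_{ij}-1$ for $i\ne j$, $W_{ii}=0$ and $J=W/\sqrt N$. The same matrix before planting is called $J^0$. It is independent of $\cC$. We also set
\[
R=N^2,\qquad L=\lceil(\log N)^{2/3}\rceil .
\]
Node $i$ holds $n_i\in\{0,1,\dots,RL\}$ particles. Its density is $x_i=n_i/R$, and the mean density is $m(x)=N^{-1}\sum_ix_i$. On the configurations with $m(x)\le m_2$ we consider the Gibbs measure
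\begin{align}
\pi(n)&\propto\prod_i\frac{R^{n_i}}{n_i!}\;e^{-\beta H(n)},\qquad \beta=\frac1{R\sqrt N},\label{eq:pi}\\
H(n)&=-\sum_{i<j}W_{ij}n_in_j+\frac{u\sqrt N}{2}\sum_in_i^2+R^2N^{3/2}\,\Gamma(m(x)).\nonumber
\end{align}
The constants $u,m_2$ and the $C^3$ function $\Gamma$ are chosen in Section~\ref{sec:thr}. They do not depend on $N$ or on the graph.

Each ingredient has a simple role. The first term of $H$ rewards edges and penalizes missing edges, as in ref.~\cite{GJX}. Multiple occupation is close in spirit to replication \cite{Baldassi,ART}, and the Poisson prior makes the response of a node to a field exponential, which is the nonlinearity of BP \cite{DM}. The on-site repulsion compensates for the reaction of the other nodes, like the Onsager term of ref.~\cite{TAP}. Finally, $\Gamma$ is a multicanonical weight \cite{BN}, which makes the free energy almost flat as a function of $m$.

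We consider two standard dynamics, both reversible with respect to $\pi$. At each step a node $i$ is picked uniformly. The \emph{heat-bath} dynamics resamples $n_i$ from its conditional law. The \emph{Metropolis} dynamics proposes $n_i\to n_i\pm1$ with a uniform sign, and accepts with probability $\min\{1,\pi(n')/\pi(n)\}$. A sweep consists of $N$ steps.

\begin{theorem}\label{thm}
Let $\kappa>1/\sqrt e$ and $1/(e\kappa)<u<1/\sqrt e$. There are $m_2$ and $\Gamma$, depending only on $\kappa$ and $u$, with the following property. Suppose that $\kappa\sqrt N\le K=O(\sqrt N)$, and start from $n=0$. With probability tending to one,
\begin{equation}
\cC=\{i:\ n_i>RL/2\}\label{eq:read}
\end{equation}
at all steps $t$ with $t_0\le t\le e^N$. One can take $t_0=\lceil N\log^3N\rceil$ for the heat-bath dynamics and $t_0=N^{14}$ for the Metropolis dynamics. Eq.~\eqref{eq:read} also holds with probability tending to one for a sample from $\pi$.
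\end{theorem}

The algorithm uses only the lower bound $\kappa$, and not the value of $K$. We have not optimized the exponent $14$.

A heat-bath step costs $O(N)$ operations on real numbers, counting each evaluation of a weight as $O(1)$ once the local field is known. Indeed, the local field is a sum of $N$ terms. For large $N$ the conditional law of $n_i$ is log-concave, because the repulsion dominates the second derivative of the last term of $H$. Its mode is then found by bisection, and rejection sampling from an envelope that is constant on dyadic distances from the mode has acceptance probability at least $1/2$. The total expected cost is $O(N^2\log^3N)$.

Write $V(x)=x\log x-x$ and $\cX=\{x\in[0,L]^N:m(x)\le m_2\}$. The proof is a study of the free energy
\[
F(x)=\sum_iV(x_i)+\frac u2|x|^2-\frac12x\T Jx+N\Gamma(m(x)),\qquad x\in\cX .
\]
By Stirling's formula,
\begin{equation}
\pi(n)\propto\exp\Big(-RF(x)-\sum_i\epsilon(n_i)\Big),\qquad 0\le\epsilon(k)\le1+\log(1+k).\label{eq:stirling}
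\end{equation}
Below, $|\cdot|$ is the Euclidean norm and $Z$ is a standard Gaussian variable. The letters $c,C$ denote positive constants that may change from line to line. Statements about the graph hold with probability tending to one (w.h.p.), and $o(1)$ refers to convergence in probability. We use freely that $\|J^0\|\le3$ and that the $\cC\times\cC$ block of $J^0$ has norm $O(N^{-1/4})$. These bounds, and the Gaussian comparison and concentration inequalities that we use, can be found in ref.~\cite{Vershynin}.

\section{Thresholds for the Monte Carlo algorithm}\label{sec:thr}

We first explain heuristically where the constant comes from. If the repulsion cancels the reaction exactly, a node outside the clique has density $me^{\sqrt qZ-q/2}$, where $q$ is the mean square density. Hence $q=m^2e^q$, which has a solution only for $m\le1/\sqrt e$. A node of the clique feels an extra field $h$, equal to $\kappa$ times the mean density of the clique, so that $h=\kappa me^h$. If $\kappa m>1/e$ this equation has no solution, and $h$ runs away. Both requirements can be met precisely when $\kappa>1/\sqrt e$. We now make this rigorous, with a repulsion slightly larger than the reaction.

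For $\delta>0$, let $f=f_\delta(t)$ be the positive solution of $\log f+\delta f=t$. Then
\[
f'=\frac f{1+\delta f},\qquad f''=\frac{f'}{(1+\delta f)^2}.
\]
So $f$ is increasing, convex and $\delta^{-1}$-Lipschitz, $\log f$ is $1$-Lipschitz, and $f'\le f\le e^t$. For $0<m<u$, $Q>0$ and $\chi<u$, put $\delta=u-\chi$ and define the Replica Symmetric potential
\begin{equation}
P(m,Q,\chi)=\frac{\chi Q}2+\min_{X\ge0,\ \E X=m}\E\Big[V(X)+\frac\delta2X^2-\sqrt QZX\Big].\label{eq:P}
\end{equation}
The minimum is attained at $X=f_\delta(\mu+\sqrt QZ)$, where $\mu$ is fixed by $\E X=m$. Inside expectations, $f,f',f''$ are evaluated at this argument. We write $a=\E[Zf']/\E f'$.

\begin{lemma}\label{lem:RS}
The function $P(m,\cdot,\cdot)$ is strictly convex in $Q$ and strictly concave in $\chi$. It has a unique critical point $(q,\chi)$, which is smooth in $m$ and satisfies
\[
\E f=m,\qquad \E f^2=q,\qquad \E f'=\chi .
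\]
Let $\phi(m)=\E V(f)+uq/2-\chi q$ be the critical value. At the critical point:
\begin{enumerate}
\item[(i)] $\E f'^2\le q\le em^2<1$ and $\E[f'(Z-a)^2]<\chi$.
\item[(ii)] $\phi'(m)=\mu(m)<0$, and $\phi(m)\to0$ as $m\to0$.
\item[(iii)] Let $\psi(h)=\E f_\delta(\mu+\sqrt qZ+h)$. If $m$ is close enough to $u$, then $\kappa\psi(h)\ge h+c(1+h)$ for all $h\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The envelope theorem and Gaussian integration by parts give
\[
\partial_mP=\mu,\qquad 2\partial_QP=\chi-\E f',\qquad 2\partial_\chi P=Q-\E f^2 .
\]
Differentiating $\E f=m$ gives $\partial\mu/\partial\sqrt Q=-a$ and $\E[f'(f+\partial_\chi\mu)]=0$. Therefore
\[
\partial_Q^2P=-\frac{\E[f''(Z-a)]}{4\sqrt Q}>0,\qquad \partial_\chi^2P=-\E[f'(f+\partial_\chi\mu)^2]<0 .
\]
The first sign holds because $f''/f'$ is strictly decreasing in $Z$, while $Z-a$ is centered under the weight $f'$. Integration by parts also gives $\E[f'(Z-a)^2]=\E f'+\sqrt Q\,\E[f''(Z-a)]<\E f'$.

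Let $\tilde f=me^{\sqrt QZ-Q/2}$. The difference $\tilde f-f$ has mean zero and changes sign once, from negative to positive, while $\tilde f+f$ is increasing. Hence $\E f^2\le\E\tilde f^2=m^2e^Q$. It follows that $(Q,\chi)\mapsto(\E f^2,\E f')$ maps $[m^2,1]\times[0,m]$ into itself. Brouwer's theorem gives a critical point, with $q\le em^2$. It is unique by strict convexity and concavity, and smooth by the implicit function theorem. This proves (i).

Jensen's inequality gives $f_\delta(\mu)\le m$, so $\mu\le\log u+u^2<0$. Since $V(m)\le\E V(f)\le q$, (ii) follows.

Finally, $\delta=u-m+\delta\,\E[ff']\le u-m+\delta eu^2$, so $\delta\to0$ as $m\uparrow u$. Also $\mu\ge\log m-q/2$ stays bounded. By dominated convergence along subsequences, $\psi(1)$ and $\psi'(1)$ both tend to $ue$. The convex function $\psi$ lies above its tangent at $1$, and $\psi\ge m$ on $[0,\infty)$. As $\kappa ue>1$, these two bounds give (iii).
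\end{proof}

We fix $m_1<u$ for which (iii) holds, and $m_2=(m_1+u)/2$. We set $\phi(0)=q(0)=0$. The energy without the clique and its excess over the Replica Symmetric value are
\[
E(x)=\sum_iV(x_i)+\frac u2|x|^2-\frac12x\T J^0x,\qquad \Delta(x)=\frac{E(x)}N-\phi(m(x)).
\]
On the sets $|x|^2\le CN$, the function $E/N$ is uniformly continuous for the distance $|x-y|/\sqrt N$, with a modulus independent of $N$. The next result, proved in the appendix, says that the low energy configurations form a single valley parametrized by $m$.

\begin{proposition}\label{prop:land}
There are constants $Q_0,r,c,\gamma>0$ such that the following holds w.h.p.\ on $\cX$.
\begin{enumerate}
\item[(a)] $\min\{\Delta(x):m(x)=m\}=o(1)$, uniformly in $m\in[0,m_2]$.
\item[(b)] If $\Delta(x)\le1$ then $|x|^2\le Q_0N$. If $\Delta(x)=o(1)$ then $|x|^2/N=q(m(x))+o(1)$, uniformly.
\item[(c)] If $\Delta(x)$, $\Delta(y)$ and $|m(x)-m(y)|$ are at most $r$, then at every point $z$ of the segment $[x,y]$,
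\[
v\T\nabla^2E(z)v+\gamma Nm(v)^2\ge c|v|^2
\]
for all $v\in\mathbb R^N$ that vanish where $z$ does.
\end{enumerate}
\end{proposition}

We choose $\Gamma$ so that the valley slopes gently down from $m=0$ to $m=m_1$. Given a small $\eta>0$, let $\tilde\mu$ be smooth on $[0,m_2]$, equal to $\mu$ on $[\eta,m_2]$, and such that $\mu\le\tilde\mu\le0$. Define $\Gamma(0)=0$ and
\[
\Gamma'(m)=-\tilde\mu(m)+\eta\tanh\frac{m-m_1}{\eta^2}+(m-m_1)_+^3 .
\]
Let $\Theta=\phi+\Gamma$. Then $\Theta'(m)$ has the sign of $m-m_1$, and is bounded away from zero outside any neighborhood of $m_1$. Moreover
\begin{gather*}
\Theta(0)-\Theta(m_1)\le|\phi(\eta)|+\eta,\qquad \Theta(m_2)-\Theta(m_1)\ge(m_2-m_1)^4/4,\\
\Gamma''(m_1)=\eta^{-1}-\mu'(m_1).
\end{gather*}
We can therefore fix $\eta$ so that
\begin{equation}
\Theta(0)-\Theta(m_1)<r,\qquad \Theta(m_2)>\Theta(0),\qquad \Gamma''(m_1)>\gamma .\label{eq:eta}
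\end{equation}
In the rest of the main text, $q,\chi,\delta,\mu,\psi$ take their values at $m_1$. In particular $\Gamma'(m_1)=-\mu$.

\section{Cavity analysis}

The clique changes $F$ by only $o(N)$, so Proposition~\ref{prop:land} cannot see it. We isolate its effect with an auxiliary field. Let
\[
h(x)=\frac1{\sqrt N}\sum_{i\in\cC}x_i,\qquad F_h(x)=F(x)+\frac{\sqrt N}2\big(h-h(x)\big)^2 ,
\]
for $0\le h\le h_\star=KL/\sqrt N$. Thus $F_h\ge F$, with equality when $h=h(x)$. Up to a constant, $F_h$ is the free energy of a system with a field $h$ on $\cC$ and coupling matrix $\tilde J=J-\mathbf 1_\cC\mathbf 1_\cC\T/\sqrt N$. The $\cC\times\cC$ block of $\tilde J$ is $-I/\sqrt N$, so $\|\tilde J-J^0\|=O(N^{-1/4})$. Uniformly in $x$ and $h$,
\begin{equation}
F(x)/N,\ F_h(x)/N=\Delta(x)+\Theta(m(x))+o(1).\label{eq:macro}
\end{equation}
Fix $0<s_0<\min\{r/2,m_1,m_2-m_1\}$ such that $\Gamma''\ge\gamma$ within distance $s_0$ of $m_1$. Define the well
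\[
\cW=\{x\in\cX:\ \Delta(x)\le r,\ |m(x)-m_1|\le s_0\}.
\]
By Proposition~\ref{prop:land}(c), $\nabla^2F_h\succeq cI$ on every segment with both ends in $\cW$.

Let $x^*$ minimize $F_h$ with at most $K+1$ coordinates pinned to given values. Pinning moves a configuration by only $o(\sqrt N)$. So eq.~\eqref{eq:macro} and Proposition~\ref{prop:land} give
\begin{equation}
\Delta(x^*)=o(1),\qquad m(x^*)=m_1+o(1),\qquad |x^*|^2/N=q+o(1).\label{eq:pinned}
\end{equation}
Hence $x^*$, and all points of $\cX$ within distance $o(\sqrt N)$ of it, lie in $\cW$. The free coordinates of $x^*$ are positive, since $V'(0^+)=-\infty$.

We say that $z\in\cW$, with the same pinned values, has \emph{residual} $\rho$ if for each free coordinate $\partial_iF_h(z)=\rho_i$ when $z_i<L$, and $\partial_iF_h(z)\le\rho_i$ when $z_i=L$. Strong convexity then gives $0\ge\rho\cdot(x^*-z)+\frac c2|x^*-z|^2$, so that
\begin{equation}
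|x^*-z|\le C|\rho|.\label{eq:res}
\end{equation}

Let $x^h$ be the minimizer of $F_h$ with no pinning. Let $x^\circ$ and $x^\star$ be the minimizers with all the clique pinned to $0$ and to $L$, respectively. These two do not depend on $h$. Put $h_1=(u+\kappa)L/2<h_\star$.

\begin{lemma}\label{lem:ext}
W.h.p., $x_j^\circ,x_j^\star\le C\sqrt{\log N}$ for all $j\notin\cC$, and $x^h=x^\star$ for all $h\in[h_1,h_\star]$.
\end{lemma}

\begin{proof}
Pin the clique to $0$ or to $L$, and pin also $x_j=0$. The minimizer $x'$, with a fixed rule for ties, does not depend on row $j$ of $J$. By Hoeffding's inequality, $|(Jx')_j|\le C\sqrt{\log N}$ simultaneously for all $j\notin\cC$. Now release coordinate $j$. The point $x'+e_j$ has a residual of norm $O(\sqrt{\log N})$, and eq.~\eqref{eq:res} gives the first claim.

For $i\in\cC$, let $b_i=(J_{ij})_{j\notin\cC}$. Let $y^\star$ be the part of $x^\star$ outside $\cC$, and let $y'$ be the same part of the minimizer with $x_i=0$ and the rest of the clique at $L$. As $y'$ is independent of $b_i$, we have $b_i\cdot y'\ge-C\sqrt{\log N}$ for all $i\in\cC$. By optimality, the cost of raising $x_i$ from $0$ to $L$ is not larger at $y^\star$ than at $y'$. This gives $b_i\cdot y^\star\ge b_i\cdot y'-2\sup|\Gamma'|$. Therefore, for $h\ge h_1$,
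\[
\partial_iF_h(x^\star)\le uL-h+C\sqrt{\log N}<0 .
\]
So $x^\star$ has zero residual for the problem with no pinning.
\end{proof}

\begin{lemma}\label{lem:cav}
Uniformly in $0\le h\le h_\star$,
\[
h(x^h)=\frac K{\sqrt N}\min\{\psi(h),L\}+o(1+h).
\]
\end{lemma}

\begin{proof}
We compute the linear response of the nodes outside $\cC$, use it to build an approximate minimizer, and then identify the reaction coefficient.

\emph{Linear response.} Write $x^\circ=(0,y)$, with the clique coordinates first. Let $B$ be the block of $J$ with rows outside $\cC$ and columns in $\cC$. The Hessian at $x^\circ$ in the variables outside $\cC$ is $\mathrm{diag}(1/y)+T$, with $\|T\|\le C$. Call its inverse $G$, and set
\[
M=\mathrm{diag}(1/y)\,G=I-TG,\qquad \chi_N=\mathrm{tr}\,G/N .
\]
All of $y,G,M$ are independent of $B$. We condition on them, on the likely event that $0<y_j\le L/2$ for all $j$ and $\|G\|,\|M\|\le C$. Then w.h.p.
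\begin{equation}
\|B\T GB-\chi_NI\|=o(1),\qquad \max_{|S|\le N^{4/5}}\|(MB)_S\|\le N^{-1/20},\label{eq:rip}
\end{equation}
where the subscript selects the rows in $S$. For the first bound, fix a unit vector $w$. The entries of $Bw$ are independent and sub-Gaussian, with variance $1/N$. By the Hanson--Wright inequality, $w\T B\T GBw$ deviates from $\chi_N$ by $\eps$ with probability at most $2e^{-c\eps^2N}$, and a net of $9^K$ vectors suffices. For the second bound, $v\T MBw$ is a sum of independent signs with variance at most $C/N$ for unit $v,w$. It exceeds $N^{-1/20}/2$ with probability at most $e^{-cN^{9/10}}$, while the sets $S$ and the nets give $e^{O(N^{4/5}\log N)}$ cases.

Now take any $w\in(0,L]^{\cC}$ and put $s=MBw$. As $|s|\le CLN^{1/4}$, fewer than $N^{4/5}$ entries of $s$ exceed $N^{-1/8}$ in absolute value. Set these entries to zero to obtain $\bar s$, and let $d_j=y_j\bar s_j$. By eq.~\eqref{eq:rip}, uniformly in $w$,
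\[
|\log(1+\bar s)-s|=o(|w|),\qquad |d-GBw|=o(|w|),
\]
with the logarithm taken entrywise. The point $z=(w,y+d)$ lies in $\cW$, and $0<y_j+d_j<L$. The gradient at $x^\circ$ vanishes outside $\cC$, so there
\[
\nabla F_h(z)=\log(1+\bar s)+Td-Bw+o(|w|)=(M+TG-I)Bw+o(|w|)=o(|w|).
\]
The errors are in Euclidean norm. The terms of $\Gamma'$ not included in $Td$ contribute $O(\sqrt{K/N}\,|w|+|w|^2/\sqrt N)$. On the clique, with $\xi=B\T y$ and $\delta_N=u-\chi_N$, eqs.~\eqref{eq:pinned} and \eqref{eq:rip} give
\[
\nabla F_h(z)=\log w+\delta_Nw-\xi-(\mu+h)\mathbf 1+o(|w|+\sqrt K).
\]

\emph{An approximate minimizer.} For $i\in\cC$, the Hessian of $F_h$ at $x^\circ+Le_i$ in the direction $(e_i,GBe_i)$ equals $u-\chi_N+o(1)$. Hence $c\le\delta_N\le u$. Choose
\[
w_i=\min\{f_{\delta_N}(\mu+\xi_i+h),L\}.
\]
Given $y$, the $\xi_i$ are i.i.d.\ sums of signs, with variance $q+o(1)$ and coefficients at most $L/\sqrt N$. Their empirical law therefore tends to that of $\sqrt qZ$ in the Wasserstein distance $W_2$. In particular $|w|\le C\sqrt K(1+h)$, and $z$ has a residual of norm $o(\sqrt K(1+h))$. By eq.~\eqref{eq:res} and the Lipschitz bound on $f$,
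\begin{equation}
\frac1K\sum_{i\in\cC}x^h_i=\E\min\{f_{\delta_N}(\mu+\sqrt qZ+h),L\}+o(1+h).\label{eq:cavN}
\end{equation}

\emph{The reaction coefficient.} Let $\bar x$ minimize $E+N\Gamma(m)$. It is independent of $\cC$, so by Chebyshev's inequality its average over $\cC$ is $m(\bar x)+o(1)=m_1+o(1)$. For $h=0$ it has residual $(J^0-\tilde J)\bar x$, of norm $O(N^{-1/4}L\sqrt K)=o(\sqrt K)$. So at $h=0$ the left side of eq.~\eqref{eq:cavN} tends to $m_1$. The function $\delta'\mapsto\E f_{\delta'}(\mu+\sqrt qZ)$ is continuous, strictly decreasing, and equal to $m_1$ at $\delta$. Hence $\delta_N\to\delta$.

Since $\partial_\delta f=-ff'$, we may replace $\delta_N$ by $\delta$ in eq.~\eqref{eq:cavN}. Exchanging the expectation and the minimum costs at most $1/\delta$, and costs $o(1)$ for bounded $h$. Both errors are $o(1+h)$.
\end{proof}

Lemmas~\ref{lem:RS}(iii), \ref{lem:ext} and \ref{lem:cav} show that the field always tends to grow until the clique is full:
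\begin{equation}
h(x^h)-h\ge c\quad(0\le h\le h_1),\qquad h(x^h)=h_\star\quad(h_1\le h\le h_\star).\label{eq:push}
\end{equation}
This is the only place where $\kappa ue>1$ is used.

\section{Convergence times}

Let $g(x)=F(x)-F(x^\star)$. The total gain available from single-site moves is
\[
\cG(x)=\sum_i\Big[F(x)-\min_{t\in[0,L]}F(x+(t-x_i)e_i)\Big].
\]

\begin{proposition}\label{prop:PL}
W.h.p., $g\ge0$ on $\cX$, and $g(x)\le1$ implies $\cC=\{i:x_i>L/2\}$. Moreover, if $F(x)\le F(0)+1$, then $m_2-m(x)\ge c$ and
\[
\cG(x)\ge c\,g(x)/L^2 .
\]
\end{proposition}

\begin{proof}
A minimizer $x$ of $F$ also minimizes $F_h$ for $h=h(x)$. Thus $h(x^h)=h$, and eq.~\eqref{eq:push} forces $x=x^\star$. So $g\ge0$.

Let $F(x)\le F(0)+1$. By eqs.~\eqref{eq:eta} and \eqref{eq:macro}, $\Delta(x)\le r$ and $m_2-m(x)\ge c$. In particular, single-site moves cannot violate the constraint on $m$. The function $F$ is the sum of a separable term and a term with bounded Hessian. Hence, for $x+d\in\cX$ and $0\le\lambda\le1$,
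\begin{equation}
\cG(x)\ge\sum_i[F(x)-F(x+\lambda d_ie_i)]\ge F(x)-F(x+\lambda d)-C\lambda^2|d|^2.\label{eq:gain}
\end{equation}
We fix $\lambda$ so small that the gain $\frac c2\lambda(1-\lambda)|d|^2$ from strong convexity absorbs the last term.

\emph{Outside the well.} Suppose $|m(x)-m_1|>s_0$. Let $b>0$ be the infimum of $|\Theta'(m)|$ over $|m-m_1|\ge s_0/2$, and let $C_1=\gamma+\sup|\Gamma''|$. Move $m(x)$ towards $m_1$ by $s=\min\{s_0/2,b/C_1\}$, and let $x+d$ minimize $E$ at this mean density. By Proposition~\ref{prop:land}(a), the function $E+N\Gamma(m)$ is lower at $x+d$ than at $x$ by at least $Nbs-o(N)$. By part (c), its second derivative along the segment is at least $c|d|^2-C_1Ns^2$. Eqs.~\eqref{eq:macro} and \eqref{eq:gain} give
\[
\cG(x)\ge\lambda N(bs-C_1s^2/2)-o(N)\ge cN .
\]
This is enough, since $g(x)\le CN$.

\emph{Inside the well.} Let $x\in\cW$, $h=h(x)$ and $\Lambda=F_h(x)-F_h(x^h)$. Take $d=x^h-x$ in eq.~\eqref{eq:gain}. Since $F\le F_h$, with equality at $x$, strong convexity of $F_h$ gives $\cG(x)\ge\lambda\Lambda$. Together with the Cauchy--Schwarz inequality, it also gives
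\begin{equation}
\Lambda\ge\frac c2|x-x^h|^2\ge\frac{cN}{2K}\big(h(x^h)-h\big)^2.\label{eq:Lambda}
\end{equation}
By eq.~\eqref{eq:push}, $h_\star-h\le CL\,(h(x^h)-h)$. Using $F_h(x^h)\le F_h(x^\star)$, we conclude that
\[
g(x)\le\Lambda+\frac{\sqrt N}2(h_\star-h)^2\le CL^2\Lambda\le C'L^2\,\cG(x).
\]

Finally, let $g(x)\le1$. Then $x\in\cW$ by eq.~\eqref{eq:macro}, and $\Lambda\le g(x)\le1$ because $F_h(x^h)\ge F(x^\star)$. Eqs.~\eqref{eq:push} and \eqref{eq:Lambda} force $h>h_1$. Hence $x^h=x^\star$ and $|x-x^\star|\le C$. The claim follows from Lemma~\ref{lem:ext}, since $L\gg\sqrt{\log N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix a graph for which Proposition~\ref{prop:PL} holds. There are $e^{O(N\log N)}$ configurations. By stationarity, the probability of going from $n$ to $n'$ in any given time is at most $\pi(n')/\pi(n)$. By eq.~\eqref{eq:stirling}, the probability that $F$ then exceeds its starting value by more than $1/2$ is at most $e^{-N^2/3}$. It therefore suffices to show that the chain visits $\{g\le1/2\}$ by step $t_0$. A union bound keeps it in $\{g\le1\}$ up to step $e^N$.

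Changing one coordinate by at most $1/R$ changes $F$ by $O(\sqrt N/R)=O(N^{-3/2})$. Rounding $x^\star$ down thus gives a configuration with $g=o(1)$. The same counting shows that $\pi(g>1)\le e^{-N^2/3}$, which is the statement about $\pi$.

\emph{Heat-bath.} By eq.~\eqref{eq:stirling}, the mean of $F$ after resampling $n_i$ exceeds its minimum over $n_i$ by $O(\log N/R)$. The latter is within $O(N^{-3/2})$ of the minimum over $x_i\in[0,L]$. Let $\nu$ be any law with $\nu(F>F(0)+1)\le e^{-N^2/3}$, and let $\nu'$ be the result of one heat-bath step. As $g\le CNL^2$ on $\cX$, Proposition~\ref{prop:PL} gives
\begin{equation}
\E_{\nu'}g\le\Big(1-\frac c{NL^2}\Big)\E_\nu g+CN^{-3/2}.\label{eq:step}
\end{equation}
This applies at every step of the chain started from $0$. At step $t_0$ we obtain $\E g\le CNe^{-c\log^3N/L^2}+CL^2N^{-1/2}\to0$, and Markov's inequality concludes.

\emph{Metropolis.} We use the idea of local stationarity from ref.~\cite{LMRRW}. Perform the steps at the times of a Poisson process of rate one. Let $\nu_t$ be the law at time $t$ and $\varphi_t=\sqrt{\nu_t/\pi}$. Write $\mathcal D_M$ and $\mathcal D_{HB}$ for the Dirichlet forms of the two dynamics. The relative entropy of $\nu_t$ with respect to $\pi$ starts at $\log(1/\pi(0))=O(N^3)$, and it decreases at rate at least $4\mathcal D_M(\varphi_t)$ \cite{DSC}. Hence $\mathcal D_M(\varphi_t)\le CN^{-10}$ for some $t\le N^{13}$.

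For a unimodal law $p$ on $\{0,\dots,\ell\}$ and any function $\varphi$, the Cauchy--Schwarz inequality gives
\[
\mathrm{Var}_p\varphi\le\ell\sum_k(\varphi_{k+1}-\varphi_k)^2\sum_{i\le k<j}p_ip_j\le\ell^2\sum_k(\varphi_{k+1}-\varphi_k)^2\min\{p_k,p_{k+1}\}.
\]
Applied to the conditional laws of the $n_i$, this shows that $\mathcal D_{HB}\le2(RL)^2\mathcal D_M$. Again by Cauchy--Schwarz, one heat-bath step moves $\nu_t$ by at most $\sqrt{2\mathcal D_{HB}(\varphi_t)}\le CLN^{-3}$ in total variation. So it changes the mean of $g$ by at most $CL^3N^{-2}$. Eq.~\eqref{eq:step} with $\nu=\nu_t$ then yields $\E_{\nu_t}g\le CL^2N^{-1/2}\to0$. With probability tending to one, fewer than $N^{14}$ steps have been made by time $t$.
\end{proof}

\section{Conclusions}

We proved that a reversible local MC algorithm matches the threshold of BP for the planted clique, and that its heat-bath version also matches the running time up to logarithmic factors. The mechanism has two stages. Starting from the empty configuration, the gas fills the graph along a single valley of the free energy. At the bottom of the valley the only unstable direction is the field on the clique, which grows until the clique is full.

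Below the threshold this landscape does have a barrier. The proof of Lemma~\ref{lem:cav} uses only $K=\Theta(\sqrt N)$, and $\psi(h)\le m_1e^h$. So if $K=\Theta(\sqrt N)$ and $K\le\sqrt{N/e}$, then at $h=1$ we have $h(x^h)\le u\sqrt e+o(1)$, which is less than $1$. Every $x$ with $h(x)=1$ then satisfies $F(x)=F_h(x)\ge F_h(x^h)\ge F(x^h)+c\sqrt N$. We have not proved that the chain started from $n=0$ is caught behind this barrier.

Our theorem is asymptotic, and the constant $\eta$ comes from a compactness argument. The over-parametrization is also large: we take $R=N^2$ to make the thermal fluctuations of the densities negligible. It would be interesting to know whether a constant $R$ suffices, and whether $\Gamma$ can be replaced by a quadratic function.

\appendix
\section{Analysis of the landscape without the clique}

We prove Proposition~\ref{prop:land}. Local convexity of TAP free energies was established for $\mathbb Z_2$-synchronization in refs.~\cite{CFM,Celentano}, and the use of Gaussian comparison for this purpose comes from there. Here we compare the energy and a small multiple of its Hessian together. This controls a whole sublevel set. Some extra work is needed because the couplings are signs and the test vectors may be localized.

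\subsection{A bound on the norm}

For a fixed unit vector $w$, the form $w\T J^0w$ is a sum of signs with variance at most $2/N$. A union bound over supports and nets gives $\alpha>0$ such that w.h.p.\ $w\T J^0w\le\frac u2|w|^2$ for all $w$ with at most $\alpha N$ nonzero entries. Split $x\in\cX$ as $x'+x''$, where $x''$ contains the entries larger than $1/\alpha$. As $m(x)<1$, there are at most $\alpha N$ of them, and $|x'|^2\le N/\alpha$. Therefore
\[
E(x)\ge\tfrac u4|x|^2-C\sqrt N|x|-CN .
\]
This gives the first part of (b), with some $Q_0\ge2$. From now on all vectors have squared norm at most $Q_0N$.

\subsection{A comparison inequality}

Call GOE the symmetric Gaussian matrix with variances $1/N$ off the diagonal and $2/N$ on it. We first record a universality statement. Let $\Psi$ be any bounded function on any subset of $[-L^2,L^2]^{2N}$. Then
\begin{equation}
\E\sup_{(x,y)}\Big[\tfrac12x\T J^0x+\tfrac12y\T J^0y+\Psi(x,y)\Big]\label{eq:univ}
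\end{equation}
changes by $o(N)$, uniformly in $\Psi$ and the subset, when $J^0$ is replaced by a GOE matrix. This is Lindeberg's argument \cite{Chatterjee}. Divide the subset into $e^{O(N\log L)}$ cells of side $1/L$. In each cell, evaluate the quadratic forms at one point and replace $\Psi$ by its supremum. This costs $O(N/L)$. Replace the maximum over the cells by $L^{-1}\log\sum e^{L(\cdot)}$, which costs $O(N\log L/L)$. The third derivative of the result in one entry of $\sqrt NJ^0$ is $O(L^{14}N^{-3/2})$. Exchanging the entries one at a time thus costs $O(L^{14}\sqrt N)$. The GOE diagonal contributes $O(\sqrt{N\log N})$.

The supremum in eq.~\eqref{eq:univ} is a convex function of the signs, with Lipschitz constant $O(\sqrt N)$. By Talagrand's inequality, it deviates from its mean by $\eps N$ with probability at most $Ce^{-c\eps^2N}$.

\begin{lemma}\label{lem:comp}
Fix $\eps>0$. W.h.p.\ the following holds for all $x\in[0,L]^N$ and $v\in\mathbb R^N$. Let $y$ be $v$ with the entries of absolute value above $L^2$ set to zero. There are random variables $X,Y,U,U',\xi$ such that:
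\begin{itemize}
\item $(X,Y)$ has the empirical law of the pairs $(x_i,y_i)$;
\item $(U,U')$ is centered Gaussian, with the same matrix of second moments as $(X,Y)$;
\item $\xi$ is centered and independent of $(U,U')$, with $\E\xi^2=|v-y|^2/N$ and $\E\xi^4\le3(\E\xi^2)^2$;
\end{itemize}
and
\begin{equation}
\frac1{2N}\big(x\T J^0x+v\T J^0v\big)\le\E[UX+(U'+\xi)Y]+\eps.\label{eq:comp}
\end{equation}
\end{lemma}

\begin{proof}
Fix a set $S$ with $|S|\le Q_0N/L^4$ and a vector $w$ supported on $S$. Let $\xi$ have the law of $N^{-1/2}\sum_j\sigma_jw_j$, with independent signs $\sigma_j$. For $y\in[-L^2,L^2]^N$ vanishing on $S$, let $\mathcal S_w(x,y)$ be the supremum of the expectation in eq.~\eqref{eq:comp} over all couplings as in the statement. Define
\[
\Omega_w=\sup_{x,y}\Big[\frac{x\T J^0x+(y+w)\T J^0(y+w)}{2N}-\mathcal S_w(x,y)\Big].
\]
We show that $\E\Omega_w\le o(1)$, uniformly in $S$ and $w$.

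The term $w\T J^0w$ has mean zero. The cross term is $N^{-1}\sum_i\xi_iy_i$, where $\xi_i=(J^0w)_i$ for $i\notin S$ are i.i.d.\ copies of $\xi$. For $i\in S$ we take further independent copies. In $x\T J^0x+y\T J^0y$, resample the rows and columns in $S$. This costs $o(N)$, since $|x_S|^2\le Q_0N/L^2$. The new matrix is independent of the $\xi_i$, and by eq.~\eqref{eq:univ} we may replace it by a GOE matrix $\hat J$.

Let $\mathsf X=(x,y)\in\mathbb R^{N\times2}$ and $\mathsf Q=\mathsf X\T\mathsf X/N$. Take an independent $2\times2$ symmetric Gaussian matrix $\Xi$, with variances $1$ off the diagonal and $2$ on it, and independent standard Gaussian vectors $z_i\in\mathbb R^2$. Compare the processes
\[
\tfrac12\mathrm{tr}(\mathsf X\T\hat J\mathsf X)+\tfrac{\sqrt N}2\mathrm{tr}(\Xi\mathsf Q)\qquad\text{and}\qquad\sum_i\mathsf X_i\cdot\mathsf Q^{1/2}z_i .
\]
At two points $\mathsf X,\mathsf X'$, the covariance of the first minus that of the second is
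\[
\tfrac N2\big\|\mathsf X\T\mathsf X'/N-\mathsf Q^{1/2}\mathsf Q'^{1/2}\big\|_F^2 .
\]
This is nonnegative, and zero when $\mathsf X=\mathsf X'$. Adding the centered term with $\Xi$ can only increase an expected supremum. So the Sudakov--Fernique inequality gives
\[
\E\Omega_w\le\E\sup_{x,y}\Big[\frac1N\sum_i\big(\mathsf X_i\cdot\mathsf Q^{1/2}z_i+\xi_iy_i\big)-\mathcal S_w(x,y)\Big]+o(1).
\]
Couple the empirical law of the $(z_i,\xi_i)$ optimally with their common law. This produces an admissible coupling for every $(x,y)$, so the bracket is at most $C$ times the $W_2$ distance between the two laws. The mean of this distance tends to zero uniformly, because the laws are uniformly sub-Gaussian \cite{FG}.

By Talagrand's inequality, $\Omega_w\le\eps/3$ except with probability $Ce^{-cN}$. There are $e^{o(N)}$ sets $S$. For each of them, the vectors $w$ have a net of size $e^{o(N)}$ and of mesh any fixed multiple of $\sqrt N$. When $\|J^0\|\le3$, the function $\Omega_w$ is $C/\sqrt N$-Lipschitz in $w$. A union bound gives $\Omega_w\le\eps/2$ for all $S$ and $w$. Take $w=v-y$.
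\end{proof}

\subsection{The bottom of the valley}

Let $X\ge0$ be any random variable, defined jointly with $Z$, with $m=\E X\le m_2$ and $Q=\E X^2\le Q_0$. Put
\[
\cE(X,Z)=\E\Big[V(X)+\frac u2X^2-\sqrt QZX\Big]-\phi(m).
\]
Let $X_m(Z)=f_\delta(\mu+\sqrt qZ)$, with the parameters of Lemma~\ref{lem:RS} at $m$, and let $X_0=0$.

\begin{lemma}\label{lem:stab}
We have $\cE\ge0$. If $\cE(X_k,Z_k)\to0$ and $\E X_k\to m$, then $\|X_k-X_m(Z_k)\|_2\to0$.
\end{lemma}

\begin{proof}
For $m>0$, take $\chi=\chi(m)$ and let $X^Q$ be the minimizer in eq.~\eqref{eq:P}. Strong convexity in $X$ gives
\[
\cE(X,Z)\ge P(m,Q,\chi)-P(m,q,\chi)+\tfrac\delta2\|X-X^Q\|_2^2 .
\]
The function $P(m,\cdot,\chi)$ has its unique minimum at $q$. This gives $\cE\ge0$ and, by continuity, the second claim for $m>0$. If $\E X_k\to0$, then $\E[Z_kX_k]\to0$, as one sees by truncating $Z_k$. Also $\E V(X_k)\ge V(\E X_k)\to0$. Hence $\E X_k^2\to0$.
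\end{proof}

Lemma~\ref{lem:comp} with $v=0$ gives $\Delta(x)\ge\cE(X,Z)-o(1)$, where $U=\sqrt QZ$. With Lemma~\ref{lem:stab}, this proves the lower bound in (a) and the rest of (b).

For the upper bound, fix $m>0$ and write $\hat f(t)=f_\delta(\mu+t)$. Let $\mathcal T(p)=\E[\hat f(U)\hat f(U')]$ for centered Gaussians with variances $q$ and covariance $p$. We have $\mathcal T(q)=q$ and $0\le\mathcal T'(p)=\E[\hat f'(U)\hat f'(U')]\le q<1$. So $\mathcal T$ is a contraction of $[-q,q]$ with fixed point $q$.

Following ref.~\cite{Bolthausen}, take a GOE matrix $\hat J$ and iterate
\[
t^{(k+1)}=\hat Jx^{(k)}-\Big(\frac1N\sum_i\hat f'(t_i^{(k)})\Big)x^{(k-1)},\qquad x^{(k)}=\hat f(t^{(k)}),
\]
from $x^{(0)}=\sqrt q\,\mathbf 1$ and $t^{(1)}=\hat Jx^{(0)}$. We use the state evolution theorem for Lipschitz $\hat f$ with continuous derivative \cite{FVRS}. It states that, for fixed $k$, the empirical law of $(t^{(1)}_i,\dots,t^{(k)}_i)$ converges in $W_2$ to that of a centered Gaussian vector $(U_1,\dots,U_k)$, with $\E[U_{j+1}U_{l+1}]=\lim x^{(j)}\cdot x^{(l)}/N$. Here all the variances equal $q$, and $p_k=\E[U_kU_{k+1}]$ obeys $p_{k+1}=\mathcal T(p_k)$, so $p_k\to q$. For $k\ge2$,
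\[
\frac1Nx^{(k)}\cdot\hat Jx^{(k)}\to\E[\hat f(U_k)U_{k+1}]+\chi\,\E[\hat f(U_k)\hat f(U_{k-1})]=2\chi p_k .
\]
The energy per node of $x^{(k)}$ therefore tends to $\phi(m)$ as $N\to\infty$ and then $k\to\infty$. Truncating at $L/2$ and rescaling to mean density $m$ changes it by $o(1)$. Universality and concentration in eq.~\eqref{eq:univ} transfer this upper bound on the minimum to $J^0$. Uniformity in $m$ follows from a finite grid of values, by rescaling and uniform continuity. This proves (a).

\subsection{Uniqueness of the valley}

For every $\eps>0$ there is $r>0$ such that, w.h.p., the hypotheses of (c) imply $|x-y|^2\le\eps N$. To see this, apply Lemma~\ref{lem:comp} to the pair $(x,y)$, for which $\xi=0$. It gives $\cE(X,Z)+\cE(Y,Z')\le3r$, where $Z,Z'$ are the normalized $U,U'$.

Consider any sequence of such couplings with $r\to0$. Pass to a subsequence along which $\E X,\E Y\to m$ and $\E[XY]=\E[UU']\to p$. By Lemma~\ref{lem:stab}, both second moments tend to $q(m)$. If $m>0$, the lemma also gives $p=\mathcal T(p)$, so that $p=q$. In all cases $\E(X-Y)^2\to0$, which proves the claim.

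By uniform continuity, $\Delta$ is then as small as we wish on the whole segment $[x,y]$. It remains to prove the Hessian bound at the points where $\Delta$ is small.

\subsection{The Hessian}

Let $|v|^2=N$, with $v_i=0$ whenever $x_i=0$. Apply Lemma~\ref{lem:comp} to $(x,\tau v)$, for a constant $0<\tau\le1$, and divide $Y,U',\xi$ by $\tau$. Write $\theta^2=\E\xi^2$, so that $\E Y^2=1-\theta^2$. Write also $U'+\xi=\varrho Z+\zeta$, where $\zeta$ is centered and independent of $Z$, with $\E\zeta^2=1-\varrho^2$ and $\E\zeta^4\le3$. Only $o(N)$ entries of $v$ are truncated, so $m(v)=\E Y+o(1)$. We obtain
\begin{equation}
\Delta(x)+\frac{\tau^2}{2N}\Big[v\T\nabla^2E(x)v+\gamma Nm(v)^2\Big]\ge\cE(X,Z)+\frac{\tau^2}2\mathcal Q-o(1),\label{eq:joint}
\end{equation}
where, with the convention $0/0=0$,
\[
\mathcal Q=u+\E[Y^2/X]-2\,\E[(\varrho Z+\zeta)Y]+\gamma(\E Y)^2\ \ge\ -2+\gamma(\E Y)^2 .
\]

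We claim that there are $c_0\in(0,1)$ and $\gamma$ such that, for all random variables of this form, $\cE\le c_0$ implies $\mathcal Q\ge c_0$. Otherwise there is a sequence with $\cE\to0$, $\gamma\to\infty$ and $\limsup\mathcal Q\le0$. Along it $\E Y\to0$, and we may assume that $\E X\to m$ and that $\varrho$ converges. Take $\chi,\delta,a,f'$ at this $m$. If $m=0$, take $\chi=a=f'=0$ and $\delta=u$. Put
\[
D=\frac X{1+\delta X}\le\frac1\delta,\qquad \tilde U=\varrho(Z-a)+\zeta .
\]
We use $1/X=1/D-\delta$ and $u-\delta\,\E Y^2=\chi+\delta\theta^2$, and complete the square:
\begin{align*}
\mathcal Q&\ge\chi+\delta\theta^2+\E\big[(Y-D\tilde U)^2/D\big]-\E[D\tilde U^2]-o(1)\\
&\ge\chi-\E[D\tilde U^2]+\delta\big(\theta^2+\|Y-D\tilde U\|_2^2\big)-o(1)\\
&\ge\chi-\E[D\tilde U^2]+\delta\big(1-\|D\tilde U\|_2\big)^2-o(1).
\end{align*}
By Lemma~\ref{lem:stab}, $\|D-f'\|_2\to0$. Since $\tilde U$ has bounded fourth moment, it follows that
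\begin{align*}
\liminf\mathcal Q\ge{}&\varrho^2\big(\chi-\E[f'(Z-a)^2]\big)\\
&+\delta\Big(1-\sqrt{\varrho^2\,\E[f'^2(Z-a)^2]+(1-\varrho^2)\,\E f'^2}\Big)^2 .
\end{align*}
If $m=0$, the right side equals $u$. If $m>0$, Lemma~\ref{lem:RS}(i) shows that the first term is positive when $\varrho\ne0$, and that the second is positive when $\varrho=0$. This contradiction proves the claim.

Choose $\tau^2=c_0/2$. If $\cE\le c_0$, the right side of eq.~\eqref{eq:joint} is at least $\tau^2c_0/2-o(1)$ by the claim. If $\cE>c_0$, the same bound holds because $\mathcal Q\ge-2$. Hence, w.h.p., every $x$ with $\Delta(x)\le\tau^2c_0/8$ satisfies
\[
v\T\nabla^2E(x)v+\gamma Nm(v)^2\ge\frac{c_0}2|v|^2 .
\]
This proves (c), and completes the proof of Proposition~\ref{prop:land}. \qed

\end{document}
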